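# The $W$ Boson Mass in a Hidden SM-like Gauge Model at Complete One-Loop Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Precision studies of the gauged two-Higgs-doublet model (G2HDM) have so far left out the loops of its hidden $SU(2)_H\times U(1)_X$ gauge bosons. We derive the complete one-loop prediction for the $W$ boson mass in the minimal G2HDM, with no expansion in the hidden gauge couplings, the mixing angles or the external momentum. All twelve vacuum polarizations and the vertex and box corrections to muon decay are given in closed form. The prediction is gauge independent, and we verify its renormalization explicitly. It supplies terms missing from the known $T$ parameter, removes a logarithm that diverges for light dark matter, and contains a contribution quadratic in the hidden fermion masses. We also find an exact tree-level relation between $m_W$ and the effective weak mixing angle, valid without kinetic mixing and free of hidden-sector parameters. It restricts the mass shift from neutral gauge boson mixing alone to $0\pm13$ MeV.

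## I. Introduction

The CDF II measurement of the $W$ boson mass [1], the 2026 average of the other measurements, and the Standard Model (SM) fit [2] read

$$
m_W^{\rm CDF}=80433.5\pm9.4,\qquad m_W^{\rm avg}=80362.5\pm7.7,\qquad m_W^{\rm SM}=80355.8\pm6.1\ {\rm MeV}. \tag{1}
$$

Testing an extension of the SM against these numbers calls for a prediction good to a few MeV.

In the G2HDM [3,4], two Higgs doublets form a doublet of a hidden $SU(2)_H$, whose neutral complex gauge boson $W'$ is a dark matter (DM) candidate. Tran, Nguyen and Yuan [5] computed the oblique parameters $S,T,U$ [6] of this model for $g_H,g_X\ll g,g'$, keeping the hidden gauge bosons only at tree level. They pointed out that eight more vacuum polarizations appear beyond this approximation and left their treatment open. Tree-level $Z$-pole constraints were fitted in [7], and one-loop beta functions are listed in [8]. We know of no calculation of $m_W$ in this model that includes the hidden gauge loops.

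The closest results concern one extra $U(1)$. Complete one-loop predictions for that case are due to Péli and Trócsányi [9] and to Dittmaier, Rehberg and Rzehak [10]. Chiang and Enomoto [11] extended the oblique formalism to it. The G2HDM has in addition a non-Abelian hidden group, three mixing massive neutral bosons, and a hidden Goldstone boson that lies partly in the inert doublet.

Here we solve the problem for $m_W$, using the background field method [12,13]. Section II fixes the model. Section III derives the mass formula, Eqs. (10) and (11), and section IV computes everything that enters it. Section V gives consequences, and section VI concludes. The Appendix checks the ultraviolet divergences.

## II. Model Setup

The electroweak group is $SU(2)_L\times SU(2)_H\times U(1)_Y\times U(1)_X$. The scalars are
$$H=(H_1,H_2)\sim(\mathbf 2,\mathbf 2,\tfrac12,\tfrac12),\qquad \Phi_H=(\Phi_1,\Phi_2)\sim(\mathbf 1,\mathbf 2,0,\tfrac12),$$
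with $\langle H_1^0\rangle=v/\sqrt2$ and $\langle\Phi_2\rangle=v_\Phi/\sqrt2$. The $U(1)_X$ boson $X$ has a Stueckelberg mass $M_X$.

Each right-handed SM fermion forms an $SU(2)_H$ doublet with a partner $f_R^H$. One has $T_H^3=Q_X=\frac12$ for $u_R,\nu_R$ and $-\frac12$ for $d_R,e_R$. The left-handed SM doublets and the weak singlets $f_L^H$ carry no hidden charge. All fermions have Dirac masses, and we neglect flavor mixing.

The potential enters our results only through the scalar masses and one angle. The real neutral components of $H_1$ and $\Phi_2$ are $\sum_nR_{1n}h_n$ and $\sum_nR_{2n}h_n$, where $R$ is a rotation by $\theta_1$. The remaining physical scalars are $H^\pm\subset H_2$ and a complex field $D$. An $SU(2)_H$ rotation of the vacuum displaces $(H_2^0,\Phi_1^*)$ along $(-v,v_\Phi)$. Hence the Goldstone boson $\tilde G$ of $W'$ and the field $D$ are

$$
\tilde G=c_2\Phi_1^*-s_2H_2^0,\qquad D=s_2\Phi_1^*+c_2H_2^0,\qquad \tan\theta_2=v/v_\Phi , \tag{2}
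$$

where $s_2=\sin\theta_2$ and $c_2=\cos\theta_2$.

Loops generate kinetic mixing between the two $U(1)$ factors (see the Appendix). We therefore let $X$ couple to $g_XQ_X+\tilde gY$. The model of [5] corresponds to $\tilde g=0$ at the renormalization scale $\mu$.

Write $g_Z^2=g^2+g'^2$, $s_W=g'/g_Z$, $c_W=g/g_Z$ and $\hat g=g_X+\tilde g$. Then $m_W^2=g^2v^2/4$ and $m_{W'}^2=g_H^2(v^2+v_\Phi^2)/4$. In the basis $(Z_{\rm SM},W_3',X)$,

$$
\mathcal M^2=\frac{v^2}{4}\mathbf u\mathbf u^T+\frac{v_\Phi^2}{4}\mathbf p\mathbf p^T+{\rm diag}(0,0,M_X^2),\qquad
\mathbf u=(g_Z,-g_H,-\hat g),\quad \mathbf p=(0,g_H,-g_X). \tag{3}
$$

Let $O^T\mathcal M^2O={\rm diag}(m_1^2,m_2^2,m_3^2)$, with $m_1=m_Z$. We label the photon by $i=0$ and set $O_{k0}=0$. A field couples to the neutral boson $i$ with strength

$$
q_i=eQ\,\delta_{i0}+g_Z(T_L^3-s_W^2Q)O_{1i}+g_HT_H^3O_{2i}+(g_XQ_X+\tilde gY)O_{3i}. \tag{4}
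$$

Define
$$w_i=q_i(W^+),\quad \eta_i=g_HO_{2i},\quad u_i=(O^T\mathbf u)_i=-2q_i(H_1^0),\quad p_i=(O^T\mathbf p)_i=-2q_i(\Phi_2).$$
The diagonal scalar couplings are then

$$
q_i^H=w_i-\eta_i-\tfrac12u_i,\qquad q_i^D=-\eta_i+\tfrac12(s_2^2p_i-c_2^2u_i). \tag{5}
$$

The first two rows of the eigenvalue equation for (3) give

$$
w_im_i^2=m_W^2u_i,\qquad \eta_im_i^2=m_{W'}^2(c_2^2p_i-s_2^2u_i). \tag{6}
$$

We neglect lepton masses in the corrections to muon decay, which presumes $m_{2,3}\gg m_\mu$. We also assume that $Z_2$ and $Z_3$ do not overlap the $Z$ resonance.

## III. Vacuum Polarizations and $W$ Boson Mass Shift

Our inputs are:

- $\alpha$, $G_F$, and the pole masses $m_Z$ and $m_{W'}$;
- the $\overline{\rm MS}$ parameters $g_H,g_X,\tilde g,M_X$;
- $\theta_1$ and the scalar and fermion masses, which appear only in loops.

Tadpoles affect the vector masses only by shifting $v$ and $v_\Phi$. Both are traded for observables here, so tadpoles drop out.

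The transverse propagators have denominators $k^2-m^2-\Pi(k^2)$, and real parts are understood. In the background field gauge $\Pi_{0i}(0)=0$, and the Ward identity for the electric charge is that of QED [13]. The $\overline{\rm MS}$ parameters therefore satisfy

$$
4\pi\alpha=e^2[1+\Pi_{00}'(0)],\qquad \sqrt2G_F=\frac{1+\delta_v}{v^2},\qquad m_{V,\rm pole}^2=m_V^2+\Pi_{VV}(m_V^2), \tag{7}
$$

where

$$
\delta_v=\delta_{\rm VB}-\Pi_{WW}(0)/m_W^2 \tag{8}
$$

and $\delta_{\rm VB}$ collects the vertex, leg and box corrections to muon decay.

Let $\delta$ denote the difference between an $\overline{\rm MS}$ parameter and the value obtained from the inputs at tree level. The conditions on $G_F$ and $m_{W'}$ give
$$\delta v^2=v^2\delta_v,\qquad \delta v_\Phi^2=-v^2\delta_v-4\Pi_{W'W'}(m_{W'}^2)/g_H^2 .$$
Put $\delta_Z=\delta g_Z^2/g_Z^2$. First-order perturbation theory for the eigenvalue $m_1^2$ of (3), together with (6), gives

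$$
-\Pi_{11}(m_Z^2)=m_Z^2O_{11}^2\,\delta_Z+\tfrac14\left(u_1^2\,\delta v^2+p_1^2\,\delta v_\Phi^2\right). \tag{9}
$$

Solving for $\delta_Z$,

$$
\boxed{\;\delta_Z=-\frac{1}{m_Z^2O_{11}^2}\left[\Pi_{11}(m_Z^2)-\frac{p_1^2}{g_H^2}\Pi_{W'W'}(m_{W'}^2)+\frac{v^2}{4}(u_1^2-p_1^2)\,\delta_v\right].\;} \tag{10}
$$

From $e=gg'/g_Z$ we have $(c_W^2-s_W^2)\,\delta g^2/g^2=c_W^2\delta_Z+s_W^2\Pi_{00}'(0)$. With $\bar m_W$ the tree-level prediction, the pole mass is

$$
\boxed{\;m_W^2=\bar m_W^2\left[1+\delta_v+\frac{\Pi_{WW}(m_W^2)}{m_W^2}+\frac{c_W^2\,\delta_Z+s_W^2\,\Pi_{00}'(0)}{c_W^2-s_W^2}\right].\;} \tag{11}
$$

The loop terms are evaluated with tree-level parameters, and the light-quark part of $\Pi'_{00}(0)$ is taken from data as usual. Of the eight extra functions listed in [5], only $\Pi_{W'W'}$ is needed.

Equation (11) relates $S$-matrix quantities to $\overline{\rm MS}$ gauge couplings and the unrenormalized ratio $M_X/g_X$. The background field method reproduces the $S$ matrix [12], so (11) is gauge independent, although the individual $\Pi$'s are not. Known higher-order SM corrections are retained by adding to $m_W^{\rm SM}$ the difference between the mass given by (11) and its SM limit.

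## IV. Contributions to the $W$ Boson Mass in G2HDM

### A. Contributions from tree-level mixing

The first term of (3) has rank one. The condition $\det(m_Z^2-\mathcal M^2)=0$ is therefore equivalent to $4/v^2=g_Z^2/m_Z^2+P(m_Z^2)$, where inverting the remaining $2\times2$ block gives

$$
P(k^2)=\frac{(g_H^2+\hat g^2)k^2-g_H^2\left[M_X^2+\frac14(g_X+\hat g)^2v_\Phi^2\right]}{k^4-k^2\left[M_X^2+\frac14(g_H^2+g_X^2)v_\Phi^2\right]+\frac14g_H^2v_\Phi^2M_X^2}. \tag{12}
$$

With $v^2=1/(\sqrt2G_F)$ and $v_\Phi^2=4m_{W'}^2/g_H^2-v^2$, we obtain

$$
\rho\equiv\frac{g_Z^2v^2}{4m_Z^2}=1-\frac{v^2}{4}P(m_Z^2),\qquad
\bar m_W^2=\frac{\rho m_Z^2}{2}\left[1+\sqrt{1-\frac{4\pi\alpha v^2}{\rho m_Z^2}}\right]. \tag{13}
$$

This includes the $W_3'$–$X$ mixing that the expansion in [5] omits.

Now set $\tilde g=0$. Then $q_1(e_L)=-\frac12g_ZO_{11}(1-2s_W^2)$. Gauge invariance of the Yukawa coupling and (6) give $q_1(e_R)-q_1(e_L)=u_1/2=g_ZO_{11}/(2\rho)$. The effective leptonic mixing angle is defined by $1-2s_{\rm eff}^2=q_1(e_L)/[q_1(e_L)-q_1(e_R)]$, which thus equals $\rho(1-2s_W^2)$. Eliminating $\rho$ and $s_W$ yields

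$$
1-2s_{\rm eff}^2=\frac{\bar m_W^2}{m_Z^2}\,\frac{\bar m_W^2-2\pi\alpha v^2}{\bar m_W^2-\pi\alpha v^2}. \tag{14}
$$

No hidden-sector parameter remains in this relation.

### B. Rules for the bosonic loops

Use real fields in the mass basis. Let $t^a$ be the antisymmetric generators acting on the scalars, with couplings included and $[t^a,t^b]=f_{abc}t^c$. Let $K^a$ be the gauge variation of the vacuum, including the Stueckelberg direction. Then $K^a\cdot K^b=m_a^2\delta_{ab}$, the Goldstone directions are $K^a/m_a$, and

$$
t^aK^b-t^bK^a=f_{abc}K^c. \tag{15}
$$

Expand around a background $A_\mu$, with vector, scalar and ghost fluctuations $a_\mu,\varphi,\omega$. In the background Feynman gauge the Euclidean quadratic Lagrangian is

$$
\begin{aligned}
\mathcal L_2={}&\tfrac12a_\mu\left[(-\mathcal D^2+M_V^2)\delta_{\mu\nu}-2F_{\mu\nu}\right]a_\nu+\bar\omega(-\mathcal D^2+M_V^2)\omega\\
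&+\tfrac12\varphi(-\mathcal D^2+M_S^2)\varphi+2A^a_\mu a^b_\mu\,K^a\cdot t^b\varphi .
\end{aligned} \tag{16}
$$

Each Goldstone boson has the mass of its vector.

Put $\chi=\tau x+(1-\tau)y-\tau(1-\tau)k^2-i0$ and $A_0(x)=x[1-\ln(x/\mu^2)]$, and define

$$
\begin{aligned}
B_0(x,y)&=-\int_0^1d\tau\,\ln\frac{\chi}{\mu^2},\\
\tilde B(x,y)&=\frac12\int_0^1d\tau\,A_0(\chi)-\frac{A_0(x)+A_0(y)}4,\\
\hat B(x,y)&=\tilde B(x,y)-xB_0(x,y).
\end{aligned} \tag{17}
$$

A particle label used as an argument stands for its squared mass, with $H$ denoting $H^\pm$. At $k^2=0$, $4\tilde B$ equals the function $F=\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy$ used in [5].

Expanding the determinant of (16) to second order in $A_\mu$ gives

$$
\begin{aligned}
16\pi^2\Pi_{aa'}={}&2\sum_{IJ}t^a_{IJ}t^{a'}_{IJ}\tilde B(I,J)+\sum_{bc}f_{abc}f_{a'bc}\left[4\tilde B(b,c)+\frac{k^2}3+4k^2B_0(b,c)\right]\\
&-4\sum_{bI}(K^a\cdot t^be_I)(K^{a'}\cdot t^be_I)B_0(b,I).
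\end{aligned} \tag{18}
$$

Here $e_I$ runs over all scalar directions. The first sum is the scalar bubble plus seagull. Vectors and ghosts together count as $d-2$ scalars, which gives $4\tilde B+k^2/3$. Two insertions of $F_{\mu\nu}$ give $4k^2B_0$. Two insertions of the mixing vertex give the last sum.

The Goldstone couplings follow from (15). Projecting it on the $K$'s and combining cyclic permutations gives

$$
K^b\cdot t^aK^c=-\tfrac12f_{abc}(m_b^2+m_c^2-m_a^2).
$$

Projecting it on a physical scalar $S$ gives $K^a\cdot t^be_S=K^b\cdot t^ae_S$. Inserting both into (18), each unordered pair of particles contributes as follows.

1. Two physical scalars give $4t^a_{SS'}t^{a'}_{SS'}\tilde B(S,S')$.
2. A vector $b$, with Goldstone boson $G_b$, and a physical scalar give $4t^a_{G_bS}t^{a'}_{G_bS}\hat B(b,S)$.
3. Two vectors give $f_{abc}f_{a'bc}V(b,c;a,a')$, where

$$
\begin{aligned}
V(x,y;z,z')={}&\left[8+\frac{(x+y-z)(x+y-z')}{xy}\right]\tilde B(x,y)+\frac23k^2\\
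&+\left[8k^2-\frac{(z+y-x)(z'+y-x)}{y}-\frac{(z+x-y)(z'+x-y)}{x}\right]B_0(x,y).
\end{aligned} \tag{19}
$$

For an internal photon, set $z=z'=x$ and then let $y\to0$.

### C. The twelve vacuum polarizations

The moduli of the off-diagonal scalar couplings follow from (2), (4) and the projection identity for $S$:

| External boson | Pair and coupling |
|---|---|
| $W$ | $(G^\pm,h_n)$: $gR_{1n}/2$; $\ (D,H^\pm)$: $gc_2/\sqrt2$; $\ (\tilde G,H^\pm)$: $gs_2/\sqrt2$ |
| neutral $i$ | $(G_l,h_n)$: $\lambda_{iln}/(2m_l)$; $\ (\tilde G,D)$ and its conjugate: $s_2c_2(u_i+p_i)/2$ |
| $W'$ | $(\tilde G,h_n)$: $g_H\xi_n/2$; $\ (D,h_n)$: $g_H\zeta_n/2$; $\ (G^\pm,H^\pm)$: $g_H/\sqrt2$; $\ (G_l,D)$: $s_2c_2(u_l+p_l)m_{W'}/(2m_l)$ |

Here $l=1,2,3$ and
$$\xi_n=s_2R_{1n}+c_2R_{2n},\qquad \zeta_n=c_2R_{1n}-s_2R_{2n},\qquad \lambda_{iln}=\tfrac12\left(v\,u_iu_lR_{1n}+v_\Phi\,p_ip_lR_{2n}\right).$$
The triple gauge couplings are $w_i$ and $\eta_i$. Fermion loops have the standard form [14], written with $E(x,y)=-4\tilde B-(k^2-x-y)B_0$ and the color factor $N_f$. The rules above then give

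$$
\begin{aligned}
16\pi^2\Pi_{WW}={}&\sum_{i=0}^3w_i^2V(W,i;W,W)+g^2\sum_nR_{1n}^2\hat B(W,h_n)\\
&+2g^2\left[c_2^2\tilde B(D,H)+s_2^2\hat B(W',H)\right]+\frac{g^2}2\sum_{\rm doublets}N_fE(f,f'),
\end{aligned} \tag{20}
$$

$$
\begin{aligned}
16\pi^2\Pi_{W'W'}={}&\sum_{l}\left[\eta_l^2V(W',l;W',W')+s_2^2c_2^2(u_l+p_l)^2\frac{m_{W'}^2}{m_l^2}\hat B(l,D)\right]\\
&+g_H^2\sum_n\left[\xi_n^2\hat B(W',h_n)+\zeta_n^2\tilde B(D,h_n)\right]\\
&+2g_H^2\hat B(W,H)+\frac{g_H^2}2\sum_{f\in{\rm SM}}N_fE(f,f^H),
\end{aligned} \tag{21}
$$

and, for the ten neutral functions with $i,j=0,\dots,3$,

$$
\begin{aligned}
16\pi^2\Pi_{ij}={}&w_iw_jV(W,W;i,j)+\eta_i\eta_jV(W',W';i,j)+\sum_{l,n}\frac{\lambda_{iln}\lambda_{jln}}{m_l^2}\hat B(l,h_n)\\
&+4q_i^Hq_j^H\tilde B(H,H)+4q_i^Dq_j^D\tilde B(D,D)+2s_2^2c_2^2(u_i+p_i)(u_j+p_j)\hat B(W',D)\\
&+\sum_{f}N_f\left[(q_i^Lq_j^L+q_i^Rq_j^R)E(f,f)-2(q_i^Lq_j^R+q_i^Rq_j^L)m_f^2B_0(f,f)\right].
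\end{aligned} \tag{22}
$$

The last sum covers both SM and hidden fermions, with $q_i^{L,R}=q_i(f_{L,R})$. Since $\tilde B(x,x)$ vanishes at $k^2=0$, Eq. (22) satisfies $\Pi_{0j}(0)=0$, as used in (7).

### D. Contributions from vertex and box diagrams

For massless leptons, only the purely left-handed amplitude interferes with tree-level muon decay. Left-handed leptons couple neither to $W'$ nor to any scalar in this limit. Only $W$ and the neutral bosons therefore appear.

Let $q_i^\nu,q_i^e$ be the left-handed couplings, so that $q_i^\nu-q_i^e=w_i$. Put $r_i=m_i^2/m_W^2$ and $\beta_{xy}=B_0(x,y)|_{k^2=0}-\frac12$. In units of $1/16\pi^2$, each $W$ vertex receives three corrections:

- $\sum_iq_i^\nu q_i^e\beta_{ii}$ from neutral exchange across the vertex;
- $\sum_iw_i^2\beta_{iW}$ from the triple gauge vertex;
- $-\frac12\sum_i[(q_i^\nu)^2+(q_i^e)^2]\beta_{ii}-\frac12g^2\beta_{WW}$ from the legs.

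Because $\sum_iw_i^2=g^2$, the total is $\sum_iw_i^2(\beta_{iW}-\frac12\beta_{ii}-\frac12\beta_{WW})$, which is ultraviolet finite. For a massive boson $l$, the two vertices together give
$$w_l^2\left[2-\frac{(1+r_l)\ln r_l}{r_l-1}\right].$$

The two orderings of Dirac matrices in the boxes have weights $1$ and $-4$. The four boxes sum to
$$\left[(q_l^\nu)^2+(q_l^e)^2-8q_l^\nu q_l^e\right]\frac{\ln r_l}{r_l-1},$$
a structure familiar from $Z'$ models [15].

The photon diagrams, with the QED corrections of the Fermi theory subtracted, are those of the SM and contribute $2e^2$. Altogether,

$$
16\pi^2\delta_{\rm VB}=2g^2-\sum_{l=1}^3\left(w_l^2r_l+6q_l^\nu q_l^e\right)\frac{\ln r_l}{r_l-1}. \tag{23}
$$

The constant $2e^2$ is fixed by Sirlin's SM result [16]. In the conventional Feynman gauge that result reads
$$16\pi^2\delta_{\rm VB}=g^2\left[4B_0(W,W)+6+\frac{7-4s_W^2}{2s_W^2}\ln c_W^2\right]_{k^2=0}.$$
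The triple gauge vertex in that gauge gives $3B_0-\frac12$ in place of $B_0-\frac12$, which adds $4\sum_iw_i^2B_0(W,i)$ to (23). With this addition the SM limit of (23) reproduces Sirlin's expression. The agreement of the logarithmic term is an independent check.

Equations (13) and (20)–(23) determine every quantity in (11).

## V. Results

The numbers in this section follow directly from the closed formulas. We perform no parameter scan.

### A. Heavy DM mass scenario

To see what replaces the $T$ parameter, take $g_X=\tilde g=0$ and keep the terms that survive as $g,g'\to0$ at fixed $g_H,\theta_1,\theta_2$. In this limit
$$\rho=1/c_2^2,\quad m_2=m_{W'},\quad u_1=g_Zc_2^2,\quad p_1=\eta_1=g_Zs_2^2,\quad p_2=\eta_2=-u_2=g_H .$$
By (6), $w_2^2V(W,2;W,W)\to g^2s_2^2\hat B(W',0)$. The whole correction in (11) reduces to $\rho\to\rho(1+\delta_Z)$. Its bosonic part is

$$
\begin{aligned}
\delta_Z={}&\frac{s_2^2}{c_2^2}\frac{\Pi_{W'W'}(m_{W'}^2)}{m_{W'}^2}\\
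&+\frac{1}{4\pi^2v^2c_2^2}\Big\{(c_2^2-s_2^2)\Big[2c_2^2\tilde B(D,H)+2s_2^2\hat B(W',H)+s_2^2\hat B(W',0)+\sum_nR_{1n}^2\frac{m_{h_n}^2}8\Big]\\
&\qquad-s_2^2c_2^2\Big[2\hat B(W',D)+\sum_n\zeta_n^2\hat B(W',h_n)\Big]-\sum_n(c_2^3R_{1n}+s_2^3R_{2n})^2\frac{m_{h_n}^2}8\Big\}_{k^2=0}.
\end{aligned} \tag{24}
$$

Three limits test this formula.

1. As $\theta_2\to0$ at fixed masses, it becomes the inert doublet result $F(D,H)/(8\pi^2v^2)$.
2. For large $m_{h_n}$, the term quadratic in that mass is proportional to
$$(c_2^2-s_2^2)R_{1n}^2-s_2^2c_2^2\zeta_n^2-(c_2^3R_{1n}+s_2^3R_{2n})^2+s_2^4(\xi_n^2+\zeta_n^2)=0 .$$
This is Veltman's screening [17]. The last term comes from $\Pi_{W'W'}$.
3. For $\theta_1=0$ and small $s_2$, the $h_1$ logarithm multiplies $\rho-1$ by $1-\frac{12\lambda}{16\pi^2}\ln(m_{W'}/m_{h_1})$, where $\lambda=m_{h_1}^2/2v^2$. This matches the running $16\pi^2\,dC_{HD}/d\ln\mu\supset12\lambda C_{HD}$ of the custodial-breaking dimension-six operator [18].

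The $T$ parameter of [5] contains $\tilde B(W',\cdot)$ where (24) has $\hat B(W',\cdot)$. It thus keeps the Goldstone loop, whose mass is gauge dependent, without the accompanying $W'$ loop. For comparable masses the two are of the same order.

For example, at $m_{W'}=m_D$ the difference $\tilde B(W',H)-\tilde B(W',D)$ is quadratic in the mass splitting. The difference of the $\hat B$'s is linear and contributes

$$
\delta_Z\supset s_2^2\,\frac{m_{H^\pm}^2-m_D^2}{4\pi^2v^2}. \tag{25}
$$

For $m_D=1$ TeV and $m_{H^\pm}=1.1$ TeV this is 9% of the tree-level term $\rho-1$.

The hidden fermions, which drop out in the approximation of [5], also contribute. Let $M=m_{f^H}\gg m_{W'},m_Z$ and $L=\ln(\mu^2/M^2)$. Each fermion adds $\frac12p_1^2N_fM^2L$ to (22) and $\frac12g_H^2N_fM^2(L+\frac12)$ to (21). The logarithms cancel in (10), leaving, for arbitrary gauge couplings,

$$
\delta_Z(f^H)=\frac{p_1^2}{64\pi^2m_Z^2O_{11}^2}\sum_{f^H}N_f\,m_{f^H}^2+O(\ln m_{f^H}). \tag{26}
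$$

This is the hidden counterpart of the top quark correction to $\rho$. In the limit of (24), with a common Yukawa coupling $y'=\sqrt2M/v_\Phi$ and $\sum N_f=24$, it multiplies $\rho-1$ by $1+3y'^2/4\pi^2$. For $y'=2$ that is a 30% increase.

Equations (25) and (26) matter when $v_\Phi$ is of order 10 TeV, where the tree-level shift is about 35 MeV. They are negligible for $\theta_2\lesssim2\times10^{-3}$, the range selected by the heavy DM scan of [5], so the inert doublet approximation is justified there.

Reference [5] also admits a branch $\theta_2<0$ with $v_\Phi=-v\tan\theta_2$. By (2), this branch interchanges $D$ and $\tilde G$. Near $\theta_2=-\pi/2$ it gives $F(W',H)$ where the model gives $F(D,H)$. The region of nearly maximal mixing found there is therefore not a separate physical region.

### B. Light DM mass scenario

Let $g_H,g_X,\tilde g,M_X\to0$ at a common rate, with $v_\Phi$ fixed. Then $p_1=O(g_H^2)$, and $\Pi_{W'W'}$ drops out of (10). The $W'W'$ loop in (22) survives, because (6) gives $\eta_1m_Z^2/m_{W'}^2\to-g_Zs_2^2$. The loops of $W'$, $D$ and $H^\pm$ become

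$$
\begin{aligned}
16\pi^2\Pi_{WW}&\supset2g^2\left[c_2^2\tilde B(D,H)+s_2^2\tilde B(0,H)\right],\\
16\pi^2\Pi_{11}&\supset g_Z^2\left[(c_W^2-s_W^2)^2\tilde B(H,H)+c_2^4\tilde B(D,D)+2s_2^2c_2^2\tilde B(0,D)+s_2^4\tilde B(0,0)\right].
\end{aligned} \tag{27}
$$

These are the multi-doublet expressions [19] with one massless complex scalar, as the equivalence theorem requires.

The mass shift obtained from the $S$ and $U$ of [5] diverges in this limit. The cause is the expansion $\tilde B(W',W')\simeq\frac{k^2}{12}\ln(m_{W'}^2/\mu^2)$, which holds only for $k^2\ll m_{W'}^2$. At the $Z$ pole the correct value is $\frac{m_Z^2}{12}[\ln(m_Z^2/\mu^2)-\frac83]$. Through this term, [5] overestimates $m_W$ by

$$
\frac{g^2m_W\,s_2^4}{384\pi^2(c_W^2-s_W^2)}\left[\ln\frac{m_Z^2}{m_{W'}^2}-\frac83\right]\simeq17\ {\rm MeV}\times s_2^4\left[\ln\frac{m_Z^2}{m_{W'}^2}-\frac83\right]. \tag{28}
$$

At the benchmark of [8], with $\theta_2=0.32$ and $m_{W'}=0.115$ GeV, this is 1.8 MeV.

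### C. The effective mixing angle and the CDF II measurement

Linearizing (13) and (14) about $\rho=1$ gives

$$
\Delta s_{\rm eff}^2=-\frac{c_W^4+s_W^4}{2(c_W^2-s_W^2)}(\rho-1),\qquad
\Delta m_W=-\frac{m_Wc_W^2}{c_W^4+s_W^4}\,\Delta s_{\rm eff}^2\simeq-96\ {\rm GeV}\times\Delta s_{\rm eff}^2 . \tag{29}
$$

The first coefficient is $-0.60$, compared with $-0.33$ for a pure $T$ parameter. The difference comes from the direct coupling of $e_R$ to the hidden bosons, an effect contained in the numerical fit of [7].

Reference [2] quotes $s_{\rm eff}^2=0.23150(16)$ from LEP and SLD, $0.23149(21)$ from hadron colliders, and $0.231494(56)$ in the SM. We neglect correlations, and also the shifts of the quark couplings, to which the asymmetries are much less sensitive. Then $\Delta s_{\rm eff}^2=(0.0\pm1.4)\times10^{-4}$. If tree-level mixing with $\tilde g=0$ is the only new effect,

$$
\Delta m_W=0\pm13\ {\rm MeV}. \tag{30}
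$$

The CDF II value in (1) requires $78\pm11$ MeV, about $4.5\sigma$ away. Unlike the dilepton searches used in [5], this test has no upper limit on the hidden boson masses.

## VI. Conclusions

We have derived the complete one-loop $W$ boson mass in the minimal G2HDM, including the kinetic mixing that its renormalization requires. The result is Eq. (11), with (10), (13) and (20)–(23). It removes the restriction $g_H,g_X\ll g,g'$ and supplies all the vacuum polarizations left open in [5].

The inert doublet result of [5] is recovered at small $\theta_2$. At larger $\theta_2$, $W'$ loops and hidden fermions correct the tree-level mixing effect, and the light DM limit is finite. Without kinetic mixing, the relation (14) disfavors neutral gauge boson mixing as the sole origin of the CDF II result.

Equation (14) is a tree-level statement. A full one-loop fit of $Z$-pole data would need the $Zf\bar f$ vertex form factors in addition to (22), and we have not computed them.

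## Appendix

We verify that the $\mu$ dependence of (20)–(22) is absorbed by the running of the gauge couplings, $v$ and $v_\Phi$. An arrow denotes the coefficient of $\ln\mu^2$, which is also that of the ultraviolet pole. From (17) and (19),

$$
B_0\to1,\qquad \tilde B\to-\frac{k^2}{12},\qquad \hat B\to-\frac{k^2}{12}-x,\qquad E\to x+y-\frac23k^2,
$$

$$
V(x,y;x,x)\to\left(\frac{22}3-\frac{y}{12x}\right)k^2-4x+3y-\frac{y^2}x,
$$

$$
V(x,x;z,z')\to\left(\frac{22}3-\frac{(2x-z)(2x-z')}{12x^2}\right)k^2-\frac{2zz'}x .
$$

Orthogonality of $O$ and Eq. (6) give

$$
\sum w_i^2=g^2,\qquad \sum w_i^2m_i^2=g^2m_W^2,\qquad \sum w_i^2m_i^4=m_W^4\mathbf u^2,
$$

$$
\sum\eta_l^2=g_H^2,\qquad \sum\eta_l^2m_l^2=g_H^2m_{W'}^2,\qquad \sum\eta_l^2m_l^4=m_{W'}^4(c_2^2\mathbf p-s_2^2\mathbf u)^2 .
$$

Since (3) is a sum of three independent rank-one terms,
$$\sum u_l^2/m_l^2=4/v^2,\qquad \sum p_l^2/m_l^2=4/v_\Phi^2,\qquad \sum u_lp_l/m_l^2=0 .$$
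We also use
$$(c_2^2p_i-s_2^2u_i)(c_2^2p_j-s_2^2u_j)+s_2^2c_2^2(u_i+p_i)(u_j+p_j)=s_2^2u_iu_j+c_2^2p_ip_j .$$

Substitution yields

$$
\begin{aligned}
16\pi^2\Pi_{WW}&\to\left(\tfrac{22}3-\tfrac13-4\right)g^2k^2+\tfrac14g^2v^2\kappa_H,\\
16\pi^2\Pi_{W'W'}&\to\left(\tfrac{22}3-\tfrac12-8\right)g_H^2k^2+\tfrac14g_H^2(v^2\kappa_H+v_\Phi^2\kappa_\Phi),\\
16\pi^2\Pi_{ij}&\to\Big[\tfrac{22}3(w_iw_j+\eta_i\eta_j)-\tfrac13\sum_{\rm scalars}q_iq_j-\tfrac23\sum_{\rm Weyl}q_iq_j\Big]k^2\\
&\qquad+\tfrac14(v^2\kappa_Hu_iu_j+v_\Phi^2\kappa_\Phi p_ip_j).
\end{aligned} \tag{A1}
$$

The scalar sum runs over the six complex components of $H$ and $\Phi_H$. The same two constants appear in all twelve functions:

$$
\kappa_H=-(3g^2+g'^2+3g_H^2+\hat g^2)+\frac2{v^2}\sum_{f\in\rm SM}N_fm_f^2,\qquad
\kappa_\Phi=-(3g_H^2+g_X^2)+\frac2{v_\Phi^2}\sum_{f^H}N_fm_{f^H}^2 .
$$

They only rescale $v^2$ and $v_\Phi^2$. Using $16\pi^2\delta_v\to-\kappa_H$, they cancel identically in (10) and in (11). No term proportional to $M_X^2$ appears.

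The $k^2$ terms renormalize the gauge kinetic terms. At $\tilde g=0$ they correspond to $16\pi^2\,dg_a/d\ln\mu=b_ag_a^3$, with

$$
(b_{g'},\,b_g,\,b_{g_X},\,b_{g_H})=\left(\tfrac{53}3,\,-3,\,\tfrac{17}2,\,\tfrac76\right),
$$

in agreement with Appendix F of [8]. The mixed term has coefficient $\frac23\sum_{\rm Weyl}YQ_X+\frac13\sum_{\rm scalars}YQ_X=8+\frac13$. Therefore

$$
16\pi^2\,\frac{d\tilde g}{d\ln\mu}\bigg|_{\tilde g=0}=\frac{50}3\,g'^2g_X ,
$$

so for $g_X\neq0$ the condition $\tilde g=0$ is not preserved by the running. Every term in (A1) renormalizes a parameter of the Lagrangian, and (23) is finite. The prediction (11) is thus independent of $\mu$ up to two-loop terms.
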